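# Topological defects of vibrational modes determine the local shear response of disordered solids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plastic events in glasses tend to occur near the negatively charged topological defects of low-frequency vibrational modes. So far this is an empirical correlation, which says neither at what strain a site yields nor under which load. Here we derive the law behind it. At long wavelengths, and for any strength of the disorder, the defect density at a site is fixed by the Jacobian of its static strain response. For a solid with fluctuating moduli we prove that in every such transverse mode the antivortices occupy softer material than the vortices, with a lower bound set by the non-affine reduction of the shear modulus. Negative charge guarantees an amplified local strain, but it can rank sites in the wrong order. Weighting each defect by its shape and orientation removes this error. The weighted count equals the squared local shear strain for any chosen load, and so gives the load at which each site reaches a given yield strain. We also obtain the frequency dependence for weak disorder in closed form, and extend the results on the sign of the charge to three dimensions.

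---

A glass deforms plastically through local rearrangements [1], and much work has gone into locating them before any load is applied. Useful indicators include soft vibrational modes [2], the local shear modulus [3] and the local yield stress [4]. A systematic comparison found that the first events of rapidly quenched glasses are best predicted by measures of the linear non-affine response [5].

Wu *et al.* introduced an indicator of a different kind [6]. They located the topological defects (TDs) of the eigenvectors of an undeformed two-dimensional glass. Near later plastic events (PEs), TDs of charge −1 were about 2.5 times more frequent than on average, whereas TDs of charge +1 showed almost no correlation. The effect disappeared above the acoustic range of frequencies.

Similar correlations have since been seen in colloids [7], in three dimensions [8,9], in defective crystals [10] and during loading [11]. The displacement field of a rearrangement has itself been identified as a −1 defect [12]. Recent reviews [13,14] describe this evidence, but we know of no derivation of the sign or the size of the effect. It is also unknown how TDs relate to the indicators of Ref. [5], and their insensitivity to the amplitude of the field has been regarded as a basic limitation [13].

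In this work we compute the density of TDs from the elastic equations and construct a TD count that reproduces the local strain exactly. The tools are known: the statistics of zeros of random waves [15,16], homogenization [17], and the fact that the Jacobian is a null Lagrangian [18]. Homogenization has also been used to bound the critical sets of solutions of scalar equations [19]. What is new is the relation between TDs and mechanical response that these tools yield. All results are analytical.

*System:* We work in two dimensions unless stated otherwise. A displacement gradient $G_{ik}=\partial_k u_i$ consists of a dilatation $d=G_{11}+G_{22}$, a rotation $w=G_{21}-G_{12}$ and a shear $\mathbf s=(G_{11}-G_{22},\,G_{12}+G_{21})$, with

$$4\det G=d^2+w^2-|\mathbf s|^2 .\tag{1}$$

A TD is a zero of $\mathbf u$, and its charge $\nu$ is the sign of $\det\nabla\mathbf u$. The charge is thus negative where shear dominates, as in the Okubo–Weiss criterion for flows [20].

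The glass is modelled as a solid of unit mass density with energy density $(Kd^2+\mu|\mathbf s|^2)/2$. The moduli $K(\mathbf x)$ and $\mu(\mathbf x)$ are stationary, ergodic and statistically isotropic random fields. They lie between positive constants and are smooth apart from possible interfaces of zero area. Their contrast is arbitrary. Brackets denote spatial averages, and all statements hold for almost every realization. Results 1, 3 and 4 also hold for a periodically repeated configuration of particles with its full Hessian, provided it is stable and has isotropic sound velocities (see Methods).

A static load with mean gradient $G$ produces the local gradient $A(\mathbf x)G$, where the linear map $A$ includes the non-affine relaxation. Rigid rotations are left unchanged by $A$. For a unit pure shear $\mathbf s_0=(\cos\alpha,\sin\alpha)$ we write the local response as $d(\mathbf x,\alpha)$, $w(\mathbf x,\alpha)$ and $\mathbf s(\mathbf x,\alpha)$, and call $a=|\mathbf s|$ the amplification. The macroscopic shear modulus $\mu_*$ lies below the affine one by $\Delta=\langle\mu\rangle-\mu_*$, which is positive unless $\mu$ is uniform.

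For plasticity we adopt a threshold rule, as in elastoplastic models [21]: a site yields when its shear strain reaches $\varepsilon_y$. In the absence of earlier events this happens at the applied strain

$$\gamma_y(\mathbf x,\alpha)=\varepsilon_y/a(\mathbf x,\alpha).\tag{2}$$

We take a periodic box of side $L\to\infty$ and use the coordinate $\mathbf y=\mathbf x/L$. The lowest modes then group into shells, each with the frequency of a set of plane waves. We consider transverse shells and denote by $\mathbf U$ the Fourier projection of a field $\mathbf u$ onto these plane waves. TDs are counted in two ways.

- **Single mode.** Here $\mathbf u$ is a normalized eigenmode, or a normalized combination within one shell. We count the zeros of $\mathbf u-\mathbf v$ and average over a small rigid translation $\mathbf v$. Its density $\phi$ is continuous, compactly supported and fixed, but may be arbitrarily narrow. No assumption is made on the statistics of the mode.
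- **Band.** Here $\mathbf u$ is a superposition of all modes of finitely many shells, with independent Gaussian amplitudes whose variance is constant within a shell. The variances are chosen so that the shear of $\mathbf U$ is isotropic. We count the exact zeros of $\mathbf u$.

In both cases $N_0$ is the mean number of vortex–antivortex pairs obtained when $\mathbf u$ is replaced by $\mathbf U$.

*Results:* A long wave loads each region almost statically, so its gradient is $A\nabla\mathbf U$. This fixes the density of its zeros. We give each TD a weight $b(\nabla\mathbf u)$ that is bounded, continuous on invertible matrices and unchanged by a positive rescaling of $\nabla\mathbf u$. Let $n_b$ be the mean weighted density per unit area in $\mathbf y$.

**Result 1 (density of TDs).** *For a single mode,*

$$n_b=\phi(\mathbf U)\,b(A\nabla\mathbf U)\,|\det A\nabla\mathbf U|+o(1).\tag{3}$$

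*For a band,*

$$n_b/N_0=4\sqrt3\;\mathbb E\big[b(AG)\,|\det AG|\big]+o(1),\tag{4}$$

*where $G$ is traceless and its rotation $w_0$ and two shear components $\mathbf s_0$ are independent centred Gaussians with variances $1,\frac12,\frac12$. The absolute value of the error, averaged over the box, tends to zero.*

These formulas describe the map of TDs in a given sample. In particular, the densities of the two charges in a band, relative to a uniform solid, are $g_\pm(\mathbf x)=\sqrt3\,\mathbb E[4\det AG]_\pm$, where $[z]_\pm=\max(\pm z,0)$. By Eq. (1), the net charge is

$$Q(\mathbf x)\equiv\frac{g_+-g_-}{\sqrt3}=1+\overline{d^2}+\overline{w^2}-\overline{a^2},\tag{5}$$

where the bar is the average over $\alpha$.

The simplest example is an isolated circular zone, inside which shear is multiplied by a constant $a$ and no rotation or dilatation is induced [22]. There

$$g_-=\frac{\sqrt3\,a^3}{\sqrt{a^2+2}},\qquad g_+=g_--\sqrt3\,(a^2-1).\tag{6}$$

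An amplification $a=1.43$ gives $g_-\approx2.5$ and $g_+\approx0.7$. A moderately soft zone therefore produces a peak of the size reported in Ref. [6], together with a much weaker change in the +1 TDs. The asymmetry arises because a soft zone amplifies shear but not rotation.

The preference of −1 TDs for soft material does not depend on this geometry. Let $\kappa=\mu_{\min}/\mu_{\max}$.

**Result 2 (sign of the effect).** *For every single mode, the sum over its TDs, averaged over $\mathbf v$, satisfies*

$$\sum_{\nu_j=+1}\mu(\mathbf x_j)-\sum_{\nu_j=-1}\mu(\mathbf x_j)\;\ge\;(1+\kappa)\,\Delta\,N_0-o(1).\tag{7}$$

*For a band, $\langle Q\rangle=0$ and*

$$(1+\kappa)\,\Delta\le\langle\mu Q\rangle\le(1+\kappa^{-1})\,\Delta .\tag{8}$$

The two bounds in Eq. (8) merge at weak contrast. Thus the covariance of topological charge and stiffness measures the non-affine softening of the solid. For a mixture of two phases with $\mu_1<\mu_2$, Eq. (7) and charge neutrality show that the soft phase carries a net charge of at most $-(1+\kappa)\Delta N_0/(\mu_2-\mu_1)$, whatever its shape.

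We now turn to yielding. Equation (5) gives $\overline{a^2}\ge1-Q$. Since $a^2$ is a quadratic form in the load, it is a constant plus a sinusoid in $2\alpha$, and it reaches or exceeds its mean for at least half of the directions. This proves the following statement.

**Result 3 (negative charge implies early yielding).** *At every site with $Q<0$,*

$$\gamma_y(\mathbf x,\alpha)\le\frac{\varepsilon_y}{\sqrt{1-Q(\mathbf x)}}<\varepsilon_y\tag{9}$$

*for at least half of the shear directions. The first inequality is an equality inside an isolated circular zone.*

Within the threshold rule, this turns the correlation of Ref. [6] into a quantitative guarantee. The charge is nevertheless an imperfect predictor, for two reasons.

The first is that induced rotation hides shear. Take $K\gg\mu$. A circular zone of modulus $\mu/3$ has $a=3/2$ and $Q=-5/4$. A thin layer of modulus $\mu/2$, sheared along its length, has $a=2$ and $|w|=1$. For the load at 45° to this one it has $a=1$ and $w=0$, so $Q=-1$. Under the first load the layer yields earlier, although its charge is weaker.

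The second reason is that the charge ignores the direction of the load. To first order in the fluctuation $\delta\mu$, and with $r=\mu/(K+\mu)$, we find $Q=(1+r)\,\delta\mu(\mathbf x)/\mu$. The strain under a given load also contains a non-local part. The correlation coefficient between the two fields is

$$\operatorname{corr}(-Q,a)=\frac{1+r}{\sqrt{(1+r)^2+(1-r)^2/2}},\tag{10}$$

which falls to $\sqrt{2/3}\approx0.82$ for an incompressible solid. The same limit applies to a map of the −1 TDs alone.

Both errors can be removed. Let $d_j,w_j,\mathbf s_j$ be the components of $\nabla\mathbf u$ at TD $j$, and let $\alpha_j$ be the polar angle of the shear vector of $\mathbf U$ at the same point. For a load direction $\alpha$ we assign the weight

$$W_j(\alpha)=\frac1{\sqrt3}\;\frac{|\mathbf s_j|^2}{\big|d_j^2+w_j^2-|\mathbf s_j|^2\big|}\;\big[1+2\cos2(\alpha_j-\alpha)\big].\tag{11}$$

**Result 4 (exact predictor).** *For a band, at any strength of the disorder, the density of TDs of both signs weighted by $W_j(\alpha)$ obeys*

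$$n_W/N_0=a^2(\mathbf x,\alpha)+o(1),\tag{12}$$

*with the error understood as in Result 1.*

Together with Eq. (2), one set of TDs of the undeformed sample thus gives the yield load of the sites for all shear directions. The ranking is correct, and the correlation in Eq. (10) is replaced by 1 for the limiting map.

The middle factor of Eq. (11) describes the shape of the TD and depends only on the direction of $\mathbf u$ around it. Omitting the last factor gives $\overline{a^2}$. The magnitude of the local strain can therefore be recovered from the phase of the field alone. The shape factor is large for nearly degenerate TDs, but it can be capped, with a bias that vanishes as the cap is raised.

So far the wavelength has been much larger than the heterogeneities. For weak disorder this restriction can be lifted. Consider an infinite incompressible solid and the Gaussian superposition of its eigenmodes at one frequency $\omega=k\sqrt\mu$. Its mean charge per unit area is $k^2Q/4\pi$, in agreement with the normalization of Eq. (5).

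**Result 5 (frequency dependence).** *To first order in $\delta\mu$, the Fourier components of the charge are $Q_{\mathbf q}=F(q^2/k^2)\,\delta\mu_{\mathbf q}/\mu$, where*

$$F(\tau)=\begin{cases}\tfrac12\tau^3-\tau, & \tau\le1,\\[2pt] 1-\tfrac12\tau(\tau-2)(\tau-4), & 1\le\tau\le4,\\[2pt] 1-\tfrac12\tau(\tau-2)(\tau-4)+\sqrt z\,(1+z/2), & \tau\ge4,\end{cases}\tag{13}$$

*and $z=\tau(\tau-4)$. The function $F$ changes sign exactly once, at $q\approx1.21\,k$.*

At low frequency $F\to1$, which reproduces the static result for $r=0$ by an independent calculation. A modulation of wave number $q$ collects negative charge on its soft side only for $k<0.83\,q$. At higher frequency the effect reverses and decays as $\omega^{-2}$. This provides a mechanism for the frequency cutoff observed in Ref. [6].

In three dimensions, Ref. [8] computed winding numbers on plaquettes and summed them over the three coordinate planes. For this charge, averaged over a band and over $\mathbf v$, Eq. (8) holds unchanged, and every site with $Q<0$ satisfies Eq. (9) for some shear load (see Methods).

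*Discussion:* The TDs of long-wavelength modes sample the linear non-affine response, which is the type of quantity that performed best for rapidly quenched glasses in Ref. [5]. This explains why they predict PEs and why their sign matters. It also explains why the geometry of a TD carries information beyond its charge, as noticed in Ref. [9]. The weighted count of Eq. (11) recovers the local shear strain that the charge only bounds.

The same law sets a ceiling. At long wavelengths the TD densities depend on the local structure only through $A$. They can match a direct calculation of the linear response but cannot surpass it. In particular, they cannot distinguish a shear from its reverse, although the PEs for the two differ [6].

Our results have definite limits. Results 1–4 are asymptotic in the wavelength and do not cover modes dominated by a quasi-localized excitation. Result 2 uses locally isotropic moduli, and Result 5 is perturbative. The step from strain to yielding rests on Eq. (2), so we have not proved where the instabilities of a particle system occur after several per cent of strain. We have also not tested the predictor numerically. Equations (12) and (13) have no adjustable parameters and are open to such a test.

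## Methods

**Homogenization.** We use the following standard facts about uniformly elliptic systems with stationary ergodic coefficients [17]. They hold almost surely.

1. For each $G$ there is a unique stationary, square-integrable gradient field $A(\mathbf x)G$ with mean $G$ and divergence-free stress.
2. The rescaled eigenvalues $L^2\omega_n^2$ converge, with multiplicity, to those of the uniform solid with the macroscopic moduli. The eigenspaces converge in mean square.
3. Suppose that fields $\mathbf u$ converge weakly in $H^1$ to a smooth $\mathbf U$, and that their elastic force densities converge in mean square. Then the corrector theorem gives

$$\int\big|\nabla\mathbf u-A(L\mathbf y)\nabla\mathbf U\big|^2\,d\mathbf y\to0 .\tag{14}$$

Elasticity belongs to this class. Adding $2c\det\nabla\mathbf u$ to the energy density does not change the equations, and by Eq. (1) it makes the energy positive on all gradients if $0<c<\mu_{\min}$.

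The force density of a mode is its eigenvalue times $\mathbf u$, so Eq. (14) applies along any subsequence on which the modes converge. Such subsequences always exist because shells have finite dimension. The conclusions below hold on each of them, and hence on the whole sequence.

Meyers' estimate [23] bounds the modes in $W^{1,p}$ for some $p>2$, uniformly in $L$. In two dimensions it follows that $\mathbf u-\mathbf U\to0$ uniformly.

**Particle systems.** Consider particles of unit mass in equilibrium at positions $\mathbf r_i$, with a finite-range potential invariant under translations and rotations. The cell is repeated periodically to fill the box. We assume that translations are the only zero modes and that the sound velocities are positive, distinct and isotropic.

The non-affine displacement $\boldsymbol\chi(G)$ solves [24]

$$\sum_jH_{ij}\boldsymbol\chi_j=-\sum_jH_{ij}\,G(\mathbf r_j-\mathbf r_i),$$

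where $H$ is the Hessian. It vanishes for a rotation, since the forces on the particles vanish.

The Bloch matrix $\sum H_{ij}e^{i\mathbf k\cdot(\mathbf r_j-\mathbf r_i)}$, summed over the images of $j$, is analytic in $\mathbf k$. Its acoustic eigenvalues are $O(k^2)$. Project the eigenvalue equation onto the complement of the translations, where $H$ is invertible. At order $k$ this gives the equation above with $G=i\,\mathbf e\otimes\mathbf k$, where $\mathbf e$ is the polarization. Hence

$$\mathbf u_i=e^{i\mathbf k\cdot\mathbf r_i}\big[\mathbf e+i\boldsymbol\chi_i(\mathbf e\otimes\mathbf k)+O(k^2)\big].$$

We interpolate with smooth local weights $\psi_i$ that share the periodicity and satisfy $\sum\psi_i=1$ and $\sum\psi_i\mathbf r_i=\mathbf x$. Then

$$\nabla\mathbf u=e^{i\mathbf k\cdot\mathbf x}\big[iA(\mathbf x)(\mathbf e\otimes\mathbf k)+O(k^2)\big],\qquad A(\mathbf x)G=G+\sum_i\boldsymbol\chi_i(G)\otimes\nabla\psi_i .$$

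Since $k=O(1/L)$, both Eq. (14) and uniform convergence hold. These are the only properties used for Results 1, 3 and 4. In this version the wavelength must exceed the size of the repeated cell.

**Density of TDs.** Put $\Phi(G)=b(G)|\det G|$. This function is continuous and homogeneous of degree two. For every $\eta>0$ there is therefore a constant $C_\eta$ with

$$|\Phi(X)-\Phi(Y)|\le\eta|Y|^2+C_\eta|X-Y|^2 .\tag{15}$$

For a single mode, Sard's theorem shows that the zeros of $\mathbf u-\mathbf v$ are non-degenerate for almost every $\mathbf v$. (Zeros on interfaces are not counted.) The change of variables $\mathbf v=\mathbf u(\mathbf y)$ gives exactly $n_b=\phi(\mathbf u)\Phi(\nabla\mathbf u)$. Equations (14) and (15) and the uniform convergence of $\mathbf u$ then yield Eq. (3).

For a band, let $\boldsymbol\xi$ be the vector of standardized amplitudes. The Kac–Rice formula [16] reads

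$$n_b=p_{\mathbf y}(0)\;\mathbb E\big[\Phi(\nabla\mathbf u)\,\big|\,\mathbf u(\mathbf y)=0\big],$$

where $p_{\mathbf y}$ is the density of $\mathbf u(\mathbf y)$. The conditioning projects $\boldsymbol\xi$ onto the kernel of the linear map $\boldsymbol\xi\mapsto\mathbf u(\mathbf y)$. This map converges uniformly to the corresponding map for $\mathbf U$, which has rank two. Hence $p_{\mathbf y}(0)$ and the projector converge uniformly. Applying Eq. (14) to each mode and using Eq. (15), we may replace $\mathbf u$ by $\mathbf U$ and $\nabla\mathbf u$ by $A\nabla\mathbf U$.

The limit $\mathbf U$ is a stationary Gaussian field with an even spectrum, so $\mathbf U(\mathbf y)$ and $\nabla\mathbf U(\mathbf y)$ are independent. A transverse wave in direction $\theta$ has $\mathbf s_0=w_0(-\sin2\theta,\cos2\theta)$. The square symmetry of each shell thus makes $w_0$ and $\mathbf s_0$ uncorrelated, and $\mathbb E|\mathbf s_0|^2=\mathbb Ew_0^2$. The shear is isotropic when the average of $\cos4\theta$, weighted by the variance of $w_0$, vanishes. This can be arranged, for example, with the two lowest shells.

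After scaling to $\mathbb Ew_0^2=1$, the variable $|\mathbf s_0|^2$ is exponential with unit mean, and

$$\mathbb E\big[a^2|\mathbf s_0|^2-w_0^2\big]_+=a^2\,\mathbb E\,e^{-w_0^2/a^2}=\frac{a^3}{\sqrt{a^2+2}} .$$

For $a=1$ this gives $\mathbb E[4\det G]_\pm=1/\sqrt3$, which fixes the normalization in Eq. (4). For general $a$ it gives Eq. (6). Equation (5) follows because $w_0$ is independent of the response to $\mathbf s_0$.

**Charge and shear modulus.** Fix a traceless $G$, and write the components of $AG$ as $d$, $w_0+w'$ and $\mathbf s_0+\mathbf s'$. The fluctuations $d,w',\mathbf s'$ are linear in $\mathbf s_0$ and have zero mean. Equilibrium and the definition of $\mu_*$ read

$$\langle Kd^2+\mu(\mathbf s_0+\mathbf s')\cdot\mathbf s'\rangle=0,\qquad\langle Kd^2+\mu|\mathbf s_0+\mathbf s'|^2\rangle=\mu_*|\mathbf s_0|^2 .$$

Each Fourier component of a gradient has rank one, so the Jacobian of the fluctuation has zero mean. We thus have

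$$\langle Kd^2+\mu|\mathbf s'|^2\rangle=\Delta|\mathbf s_0|^2,\qquad\langle d^2+w'^2\rangle=\langle|\mathbf s'|^2\rangle .\tag{16}$$

The second relation also gives $\langle\det AG\rangle=\det G$, which is charge neutrality.

The average $\langle\mu w'\rangle$ is a rotation-invariant linear function of $\mathbf s_0$, so it vanishes. We multiply Eq. (1) for $AG$ by $\mu$, average, and use $|\mathbf s_0|^2=w_0^2-4\det G$. The result is

$$4\langle\mu\det AG\rangle=4\mu_*\det G+\Delta w_0^2+R,\qquad R=\langle Kd^2\rangle+\langle\mu(d^2+w'^2)\rangle .\tag{17}$$

Bounding $\mu$ by its extreme values and using Eq. (16) gives

$$\kappa\Delta|\mathbf s_0|^2\le R\le\kappa^{-1}\Delta|\mathbf s_0|^2 .$$

The Gaussian average of Eq. (17) is then Eq. (8).

For a single mode, take $b=\operatorname{sign}\det$ in Eq. (3). By the ergodic theorem, the left side of Eq. (7) equals $\int\phi(\mathbf U)\langle\mu\det AG\rangle\,d\mathbf y+o(1)$, with $G=\nabla\mathbf U(\mathbf y)$. The total charge of $\mathbf U-\mathbf v$ on a torus is zero, so

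$$\int\phi(\mathbf U)[\det G]_+\,d\mathbf y=\int\phi(\mathbf U)[\det G]_-\,d\mathbf y=N_0 .$$

The first term of Eq. (17) therefore integrates to zero. Since $w_0^2\ge4[\det G]_+$ and $|\mathbf s_0|^2\ge4[\det G]_-$, the other two terms contribute at least $\Delta N_0$ and $\kappa\Delta N_0$. This proves Eq. (7).

**Weighted count.** Replace the shape factor in Eq. (11) by its minimum with a constant $B$. The proof of Eq. (4) then applies, since the angular factor is bounded and converges almost everywhere. The capped shape factor times $|4\det|$ equals $\min(|\mathbf s|^2,4B|\det|)$.

The error caused by the cap is bounded by a constant times the Kac–Rice integral of $[\,|\mathbf s|^2-4B|\det|\,]_+$. This function is continuous and homogeneous of degree two, so its integral converges as before. For given $\mathbf x$ and $\mathbf s_0$, $\det AG$ is a non-constant polynomial in $w_0$ and is almost surely non-zero. By dominated convergence, the limiting error vanishes as $B\to\infty$.

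With $\beta$ the polar angle of $\mathbf s_0$, we obtain

$$n_W/N_0=\mathbb E\Big[|\mathbf s_0|^2\,a^2(\mathbf x,\beta)\,\big(1+2\cos2(\beta-\alpha)\big)\Big]+o(1).$$

The angle $\beta$ is uniform and independent of $|\mathbf s_0|$, and $\mathbb E|\mathbf s_0|^2=1$. The function $a^2$ has the form $c_1+c_2\cos2(\beta-\beta_1)$. The average is therefore $c_1+c_2\cos2(\alpha-\beta_1)=a^2(\mathbf x,\alpha)$, which is Eq. (12).

**Weak disorder.** For a wave vector in direction $\theta$, put $\mathbf m=(\cos2\theta,\sin2\theta)$ and $\mathbf m^\perp=(-\sin2\theta,\cos2\theta)$. A longitudinal displacement has shear along $\mathbf m$ and stiffness $K+\mu$. A transverse one has shear along $\mathbf m^\perp$ and stiffness $\mu$. Minimizing the energy to first order gives

$$\mathbf s'_{\mathbf q}=-\delta\mu_{\mathbf q}\left[\frac{\mathbf m\,(\mathbf m\cdot\mathbf s_0)}{K+\mu}+\frac{\mathbf m^\perp(\mathbf m^\perp\!\cdot\mathbf s_0)}{\mu}\right],$$

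and hence

$$\delta a_{\mathbf q}=-\frac{\delta\mu_{\mathbf q}}{2\mu}\big[1+r-(1-r)\cos(4\theta-2\alpha)\big].$$

Equation (5) becomes $Q=-2\,\overline{\delta a}=(1+r)\,\delta\mu/\mu$. Averaging over an isotropic spectrum gives Eq. (10).

In the first variation of $g_-$, the term $w_0w'$ drops out because it is odd in $w_0$. The remaining term is proportional to $\overline{\delta a}$, by the isotropy of $\mathbf s_0$. So $g_-$ has the same correlation with $a$ as $-Q$.

**Finite frequency.** For a divergence-free field, $\det\nabla\mathbf u=-\frac12\partial_i\partial_j(u_iu_j)$. In the uniform solid, $\mathbf u$ and $\nabla\mathbf u$ are independent and $\mathbb E\det\nabla\mathbf u=0$. The conditioning in the Kac–Rice formula therefore matters only at second order. The charge density is $q^2\,\delta c_{\mathbf q}/(4\pi c_0)$, where $c_0$ is the unperturbed variance of one component of $\mathbf u$, and $\delta c_{\mathbf q}$ is the change in the variance of the component along $\mathbf q$.

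The covariance of $\mathbf u$ is the kernel of $\delta(\omega^2-H)$, where $H$ is now the elastic operator. Transverse waves $\mathbf p$ and $\mathbf p'=\mathbf p+\mathbf q$, at angles $\theta$ and $\theta'$ to $\mathbf q$, are coupled by $V=\delta\mu_{\mathbf q}\,pp'\cos2(\theta-\theta')$. First-order perturbation theory gives

$$\delta c_{\mathbf q}=2\,\mathrm P\!\!\int\!\frac{d^2p}{(2\pi)^2}\,\delta(\omega^2-\mu p^2)\,\frac{V\sin\theta\sin\theta'}{\mu(p^2-p'^2)},$$

where P is the principal value. The integral of the delta function alone is $2c_0$.

Put $t=q/k$ and $D=t^2+2t\cos\theta$. Then $p'^2=k^2(1+D)$, $p'\sin\theta'=k\sin\theta$ and $\sin^2(\theta-\theta')=t^2\sin^2\theta/(1+D)$. It follows that

$$F=-4t^2\,\mathrm P\!\!\int_0^{2\pi}\!\frac{d\theta}{2\pi}\left[\frac{\sin^2\theta}{D}-\frac{2t^2\sin^4\theta}{D}+\frac{2t^2\sin^4\theta}{1+D}\right].$$

For $\ell>0$ let $\varrho=\sqrt{[\ell^2-1]_+}$. Polynomial division shows that the angular averages of $\sin^2\theta/(\ell+\cos\theta)$ and $\sin^4\theta/(\ell+\cos\theta)$ are $\ell-\varrho$ and $\frac32\ell-\ell^3+\varrho^3$. Using $\ell=t/2$ in the first two terms and $\ell=(1+t^2)/2t$ in the third gives Eq. (13).

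The function $F$ is negative on $(0,1]$, increases from $-\frac12$ to 1 on $[1,2]$, and is at least 1 on $[2,4]$. For $\tau>4$ it can be written as

$$F=1+\sqrt z-\frac{2z}{\sqrt{z+4}+\sqrt z},$$

which is at least 1 and tends to 1. The only sign change is thus at the root $\tau\approx1.461$ of $\tau(2-\tau)(4-\tau)=2$.

**Three dimensions.** We use a band of complete transverse shells and a translation $\mathbf v$ with independent, identically distributed components. In a plane parallel to axes $i$ and $j$, the TDs are the zeros of $(u_i-v_i,\,u_j-v_j)$. The change of variables is applied plane by plane, and the Jacobian is the corresponding principal minor of $\nabla\mathbf u$.

Equation (3) follows as before. In place of uniform convergence we use convergence of $\mathbf u$ in measure, together with the uniform integrability of $|A|^2$ that the ergodic theorem provides.

By cubic symmetry the three families of planes have the same prefactor. Their total charge is thus proportional to $\mathbb E\,I_2(AG)$, where $I_2$ is the sum of the three minors. With $S$ and $\Omega$ the traceless symmetric and the antisymmetric part of a gradient,

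$$4I_2=\tfrac43d^2+2|\Omega|^2-2|S|^2 ,$$

and the energy density is $Kd^2/2+\mu|S|^2$. We normalize the charge as $Q=\mathbb E[4I_2(AG)]/\mathbb E[2|\Omega_0|^2]$.

Like the Jacobian in two dimensions, $I_2$ is a null Lagrangian. Isotropy gives $\langle\mu\Omega'\rangle=0$, and cubic symmetry makes $\Omega_0$ and $S_0$ uncorrelated. Equations (16) and (17) therefore hold with $I_2$ in place of $\det$ and with $w^2\to2|\Omega|^2$, $|\mathbf s|^2\to2|S|^2$, and $d^2\to\frac43d^2$ wherever $d^2$ is not multiplied by $K$. This gives Eq. (8).

The same substitutions give $\mathbb E|S|^2\ge(1-Q)\,\mathbb E|S_0|^2$. Some shear load therefore has $a^2\ge1-Q$, which is Eq. (9).
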